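\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}

\begin{document}
\title[Distillability in genuinely entangled subspaces]
{Distillability of states with ranges in genuinely entangled
subspaces of maximal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

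\begin{abstract}
We prove that every finite dimensional multipartite quantum system
has a genuinely entangled subspace of the maximal possible dimension
on which all states have non-positive partial transpose across all
cuts. In fact, any two parties can obtain an entangled two-qubit
state from a single copy of any such state by local filtering, while
each of the others projects on a vector. Every such state is therefore
distillable to GHZ states with no two parties acting jointly. We next
show that every state on Parthasarathy's completely entangled subspace
can be filtered in this way for some pair of parties, and we find the
maximal dimension of a distillable subspace for an arbitrary family of
partitions. Along the way we answer a question of Demianowicz and
determine how many negative eigenvalues a fully decomposable witness
can have.
\end{abstract}
\maketitle

\section{Introduction}

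Most uses of entanglement in quantum information call for pure
entangled states, while the states available in practice are mixed.
Distillation converts the latter into the former by local operations
and classical communication (LOCC)~\cite{BDSW}. It is possible only
for states with non-positive partial transpose (NPT)~\cite{HHH98},
and a recent preprint reports that even NPT does not
suffice~\cite{Fai}. It is thus useful to have large subspaces on
which every state is known to be distillable.

Wallach~\cite{Wal}, Parthasarathy~\cite{Par} and Bhat~\cite{Bha}
studied the largest subspaces that contain no product vector.
Sengupta, Arvind and Singh~\cite{SAS} showed that the projection on
Parthasarathy's subspace $\cS$ is NPT at every party.
Johnston~\cite{Joh}, for two parties, and Johnston, Lovitz and
Puzzuoli~\cite{JLP}, in general, proved that on a suitable subspace of
this dimension every state is NPT across \emph{some} cut. A subspace
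on which every state is NPT across \emph{every} cut is called fully
NPT. Agrawal, Halder and Banik~\cite{AHB} gave tripartite examples that
are distillable across every cut; see \cite{Ber,ZGY} for later ones
of the same kind. Antipin~\cite{Ant} obtained examples from tensor
products of bipartite subspaces, and Makuta, Kuzaka and
Augusiak~\cite{MKA} from stabilizer codes, for which GHZ distillation
is studied in~\cite{Zero}. To our knowledge the largest dimension of a
fully NPT subspace has remained unknown for general systems.
Demianowicz~\cite{Dem} constructed genuinely entangled subspaces of all
admissible dimensions and asked whether his method yields fully NPT
ones, and of which dimensions.

In this paper we settle these questions and prove more. Let $D$ be the
dimension of the whole system and $d$ the smallest local dimension.
Any subspace of dimension greater than
\[(d-1)(D/d-1)\]
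contains a vector that is a product across some cut. We construct a
subspace of exactly this dimension such that, for \emph{every} state on
it and \emph{every} pair of parties, a fully local filter on one copy
leaves that pair with an entangled two-qubit state
(Theorem~\ref{th:main}). For three qutrits the dimension is $16$,
against $5$ in~\cite{AHB}. For $k$ parties of prime dimension $d$ the
subspace fills a fraction of the space that tends to $1-1/d$ as $k$
grows, while for the subspaces of~\cite{MKA} the fraction tends
to~$0$. We also show that every state on $\cS$ can be filtered in this
way for some pair (Theorem~\ref{th:S}), which strengthens the NPT
conclusions of \cite{SAS,JLP}. Theorem~\ref{th:part} covers the cases
between these two extremes.

The paper is arranged as follows. Section~\ref{spaces} recalls the
basic notions and the earlier constructions, introduces our subspaces,
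links them to Parthasarathy's, and proves two vanishing theorems.
Section~\ref{main} contains the main results and their consequences.
Section~\ref{conc} concludes.

\section{Entangled subspaces}\label{spaces}

We first fix notation and state the known results that we need.

\subsection{Entanglement and distillation}
Let $\cH=\bigotimes_{j=1}^k\cH_j$, where $k\ge2$, $\cH_j=\C^{d_j}$ and
$d_j\geq2$. Put $D=d_1\cdots d_k$ and $d=\min_jd_j$. For
$E\subseteq\{1,\dots,k\}$ let $\cH(E)=\bigotimes_{j\in E}\cH_j$ and
$d_E=\dim\cH(E)$, with $\cH(\emptyset)=\C$. The standard basis vectors
of $\cH(E)$ are $\ket{\bi}$, where $\bi=(i_j)_{j\in E}$ and
$0\le i_j<d_j$. We write $|\bi|=\sum_ji_j$, and $\be_j$ for the $j$th
unit multi-index. Inner products are linear in the second variable.
A \emph{state on} a subspace $\cE$ is a positive operator of unit trace
with range in $\cE$, and $P_\cE$ is the projection on $\cE$. A
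partition of the parties always has at least two blocks, and a
\emph{cut} has exactly two.

Let $B,C$ be disjoint non-empty sets of parties, and let $R$ be the
set of the remaining ones. Given a positive operator $\rho$ and vectors
$a_0,a_1\in\cH(B)$, $b_0,b_1\in\cH(C)$, $\phi\in\cH(R)$, define a
positive operator $\sigma$ on $\C^2\otimes\C^2$ by
\begin{equation}\label{eq:filter}
\bra{xy}\sigma\ket{x'y'}=
\bra{a_x\otimes b_y\otimes\phi}\rho\ket{a_{x'}\otimes b_{y'}\otimes\phi}.
\end{equation}
Up to normalization, this is the state left when $B$ and $C$ apply the
filters $\sum_x\ket{x}\bra{a_x}$ and $\sum_y\ket{y}\bra{b_y}$, and $R$
is projected on $\phi$.

\begin{defin}
We say that $\rho$ \emph{links} $B$ and $C$ if $\sigma$ is NPT for
some choice in which $\phi$ is a product over the individual parties
of $R$. We say that $\rho$ is \emph{1-distillable for} a partition
$\pi$ if $\sigma$ is NPT for some choice in which $B,C$ are blocks of
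$\pi$ and $\phi$ is a product over the other blocks. For a cut this is
the usual notion of 1-distillability.
\end{defin}

\begin{rem}\label{rem:basic}
The following facts are immediate from \eqref{eq:filter}.
\begin{enumerate}[(i)]
\item Both properties are open conditions on $\rho$.
\item If $\rho$ links two parties, it is 1-distillable, and hence NPT,
across every cut that separates them.
\item If $L$ is a tensor product of operators on the blocks of $\pi$
and $L\rho L^\dag$ is 1-distillable for $\pi$, then so is $\rho$.
\end{enumerate}
\end{rem}

As in \cite{Joh,SAS}, we detect NPT by a $2\times2$ principal minor of
the partial transpose. If $\sigma$ is not NPT, then
\begin{equation}\label{eq:test}
|\bra{10}\sigma\ket{01}|^2\le\bra{00}\sigma\ket{00}\,\bra{11}\sigma\ket{11}.
\end{equation}

\begin{known}[\cite{HHH97,BDSW}]\label{th:qubit}
From copies of any NPT two-qubit state, EPR pairs can be distilled by
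LOCC at a positive rate.
\end{known}

If every two parties can distil EPR pairs, then teleportation gives
the $k$-party GHZ state at a positive rate.

\subsection{Bounds on the dimension}
For a partition $\pi$ put $N(\pi)=\sum_{B\in\pi}(d_B-1)$.

\begin{known}[\cite{Wal,Par}]\label{th:bound}
The largest dimension of a subspace of $\cH$ with no non-zero vector
that is a product over the blocks of $\pi$ is $D-N(\pi)-1$.
\end{known}

A subspace is \emph{genuinely entangled} if none of its non-zero
vectors is a product across any cut~\cite{CMW,DA}. Put
\[r_*=d+D/d-1.\]
By Theorem~\ref{th:bound} such a subspace has dimension at most
$D-r_*=(d-1)(D/d-1)$. Fully NPT subspaces are genuinely entangled, so
they obey the same bound.

\subsection{The construction of Parthasarathy and Bhat}
Let $N=\sum_j(d_j-1)$, and let
\[v_j(\lambda)=\sum_{x=0}^{d_j-1}\lambda^x\ket{x}\in\cH_j,\qquad
u_n=\sum_{|\bi|=n}\ket{\bi}\in\cH.\]
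Then $\bigotimes_jv_j(\lambda)=\sum_{n=0}^N\lambda^nu_n$. The space
$\cS=\{u_0,\dots,u_N\}^\perp$ contains no non-zero product vector and
has the maximal dimension $D-N-1$ \cite{Par,Bha}.

\begin{known}[\cite{SAS}]
For each $j$, the projection $P_\cS$ is NPT across the cut between
party $j$ and the rest.
\end{known}

\begin{known}[\cite{Joh,JLP}]
There is a subspace of dimension $D-N-1$ on which every state is NPT
across at least one cut.
\end{known}

\subsection{Demianowicz's construction}
Let $\eta_j=d_{j+1}\cdots d_k$, with $\eta_k=1$. Identify $\cH$ with
$\C^D$ by $\ket{\bi}=\ket{\sum_j\eta_ji_j}$. Then
$w(x)=\sum_{s=0}^{D-1}x^s\ket{s}$ is a product vector for each
$x\in\C$.

\begin{known}[\cite{Dem}]\label{th:dem}
Let $r_*\le r<D$. Let $x_0,\dots,x_{r-1}$ be distinct positive
numbers, or let $x_n=e^{2\pi\mathrm{i}n/p}$ for a prime $p>D$. Then
$\{w(x_0),\dots,w(x_{r-1})\}^\perp$ is genuinely entangled and has
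dimension $D-r$.
\end{known}

\subsection{The spaces $\cE_r(\theta)$}
Fix $\theta\in\mathbb{R}^k$. For a set $E$ of parties and $t\in\C$ put
$h_E(\bi)=\sum_{j\in E}\theta_ji_j$ and
\[\gamma_E(t)=\bigotimes_{j\in E}v_j(e^{\theta_jt})
=\sum_{n\ge0}t^n\gamma_{E,n},\qquad
\gamma_{E,n}=\sum_{\bi}\frac{h_E(\bi)^n}{n!}\ket{\bi}.\]
Here $\gamma_\emptyset=1$, and we omit $E$ when it contains all the
parties. We say that $\theta$ \emph{separates} $E$ if $h_E$ is
injective. In that case $\gamma_{E,0},\dots,\gamma_{E,d_E-1}$ is a basis
of $\cH(E)$, by Vandermonde's determinant.

\begin{defin}
For $r\geq1$, let
$\cE_r(\theta)=\{\gamma_0,\gamma_1,\dots,\gamma_{r-1}\}^\perp$.
\end{defin}

\begin{rem}\label{rem:three}
Three choices of $\theta$ are of interest.
\begin{enumerate}[(i)]
\item If $\theta=(1,\dots,1)$, then $n!\gamma_n=\sum_{s=0}^Ns^nu_s$.
Hence $\cE_{N+1}(\theta)=\cS$.
\item The vector $\eta$ separates every set. For $r<D$ the space
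$\cE_r(\eta)$ has dimension $D-r$ and the basis of finite differences
\[\sum_{n=0}^r(-1)^n\binom rn\ket{s+n},\qquad 0\le s<D-r.\]
It is the limit of Demianowicz's spaces as all $x_n\to1$; see
Corollary~\ref{cor:dem}.
\item We call $\theta$ \emph{generic} if its entries are algebraically
independent over $\mathbb{Q}$. By the Lindemann--Weierstrass theorem,
$(e^{\sqrt2},e^{\sqrt3},e^{\sqrt5},\dots)$, formed with the first $k$
primes, is an example. A generic $\theta$ separates every set, so again
$\dim\cE_r(\theta)=D-r$ for $r<D$.
\end{enumerate}
\end{rem}

The next theorem links these spaces to Parthasarathy's. Passing to the
lowest non-vanishing degree follows the idea of Johnston's
proof~\cite{Joh}.

\begin{theorem}\label{th:link}
Let $\pi=\{B_1,\dots,B_m\}$, let $\theta$ separate each $B_s$, and let
$r>N(\pi)$. For every state $\rho$ on $\cE_r(\theta)$ there are
operators $L_\varepsilon$, each a tensor product over the blocks, such
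that $L_\varepsilon\rho L_\varepsilon^\dag$ converges as
$\varepsilon\to0$ to a non-zero positive operator with range in
Parthasarathy's subspace of $\bigotimes_{s=1}^m\C^{d_{B_s}}$.
\end{theorem}

\begin{proof}
For an $m$-tuple $\bc$ of non-negative integers put
$y_\bc=\bigotimes_s\gamma_{B_s,c_s}$. Since
$\gamma(t)=\bigotimes_s\gamma_{B_s}(t)$, we have
$\gamma_n=\sum_{|\bc|=n}y_\bc$ for all $n$. Let $J$ be the set of $\bc$
with $c_s<d_{B_s}$ for all $s$. The vectors $y_\bc$, $\bc\in J$, form a
basis of $\cH$. Let $n$ be the least value of $|\bc|$ with $\bc\in J$
and $\rho y_\bc\ne0$. Then $n\le N(\pi)<r$, so $\rho\gamma_n=0$.

Suppose $|\bc|=n$ and $\bc\notin J$. Expand each factor of $y_\bc$ with
$c_s\ge d_{B_s}$ in the basis $\{\gamma_{B_s,c}:c<d_{B_s}\}$. This
writes $y_\bc$ as a combination of vectors $y_{\bc'}$ with $\bc'\in J$
and $|\bc'|<n$, so $\rho y_\bc=0$. Therefore
\begin{equation}\label{eq:sum}
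\sum_{\bc\in J,\ |\bc|=n}\rho y_\bc=0.
\end{equation}
For $\varepsilon>0$ let
\[L_\varepsilon=\varepsilon^{-n}\bigotimes_{s=1}^m\
\sum_{c<d_{B_s}}\varepsilon^c\ket{c}\bra{\gamma_{B_s,c}}.\]
The $(\bc,\bc')$ entry of $L_\varepsilon\rho L_\varepsilon^\dag$ is
$\varepsilon^{|\bc|+|\bc'|-2n}\bra{y_\bc}\rho\ket{y_{\bc'}}$. It tends
to $\bra{y_\bc}\rho\ket{y_{\bc'}}$ if $|\bc|=|\bc'|=n$, and to $0$
otherwise. The limit is positive and non-zero. By \eqref{eq:sum} it
annihilates the vector $u_n$ of the $m$-partite system, and it clearly
annihilates $u_l$ for $l\neq n$.
\end{proof}

\subsection{Two vanishing theorems}
Unless stated otherwise, $O(\cdot)$ refers to $t\to0$. An
\emph{exponential vector} of length $m$ is a column
$\alpha(t)=(e^{c_1t},\dots,e^{c_mt})^T$ with distinct $c_x$. The
following lemma goes back to Hermite, and the matrix $Q$ used after it
is a standard object of Hermite--Pad\'e approximation; see
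Mahler~\cite{Mah}.

\begin{lemma}\label{lem:herm}
Let $\alpha$ be an exponential vector, and let $n_1,\dots,n_m\ge0$ be
integers with sum $q$. On the space of polynomial vectors $y$ with
$\deg y_x<n_x$ for all $x$, the map taking $y$ to the first $q$ Taylor
coefficients of $\alpha^Ty$ is a bijection onto $\C^q$.
\end{lemma}

\begin{proof}
The function $\alpha^Ty$ is annihilated by the differential operator
$\prod_x(\frac{d}{dt}-c_x)^{n_x}$ of order $q$. If it is $O(t^q)$, it
is therefore zero. The functions $t^se^{c_xt}$ are linearly
independent, so $y=0$. Both spaces have dimension $q$.
\end{proof}

\begin{theorem}\label{th:poly}
Let $\alpha,\beta$ be exponential vectors of lengths $m,n$. Let
$M\ge1$ and $p,q\ge0$ be integers with
\[p+q\ge M\max(m,n)+\min(m,n)-1.\]
Let $X(t)$ be an $m\times n$ matrix of polynomials of degree less than
$M$ such that
\begin{equation}\label{eq:three}
X\beta=O(t^p),\qquad\alpha^TX=O(t^q),\qquad\alpha^TX\beta=O(t^{p+q}).
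\end{equation}
Then $X=0$.
\end{theorem}

\begin{proof}
Put $\mu=\lfloor q/m\rfloor$ and $\nu=\lfloor p/n\rfloor$. Then
$\mu+\nu\ge M$, since otherwise
\[p+q\le m\mu+n\nu+m+n-2\le M\max(m,n)+\min(m,n)-2.\]
Choose integers $n_1,\dots,n_m\ge\mu$ with sum $q$. By
Lemma~\ref{lem:herm}, we can add to each column of
$\Delta=\mathrm{diag}(t^{n_1},\dots,t^{n_m})$ a polynomial vector $y$
with $\deg y_x<n_x$ so that the resulting matrix $Q$ satisfies
$\alpha^TQ=O(t^q)$. As $|t|\to\infty$ we have
$Q=\Delta(I+O(|t|^{-1}))$. So $Q$ is invertible as a matrix of rational
functions, and
\begin{equation}\label{eq:inv}
Q^{-1}=O(|t|^{-\mu})\qquad\text{as }|t|\to\infty.
\end{equation}
We need two divisibility properties of $Q$.

(a) \emph{If $y$ is a polynomial vector and $\alpha^Ty=O(t^q)$, then
$Q^{-1}y$ is a polynomial vector.} Let $z$ be the polynomial part of
$Q^{-1}y$. The vector $y'=y-Qz=Q(Q^{-1}y-z)$ is polynomial, and its
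growth at infinity shows that $\deg y'_x<n_x$. Also
$\alpha^Ty'=O(t^q)$. So $y'=0$ by Lemma~\ref{lem:herm}.

(b) \emph{If $f$ is a vector function holomorphic at $0$ and
$\alpha^Tf=O(t^q)$, then $Q^{-1}f$ is holomorphic at $0$.} Write
$f=y+t^qg$ with $y$ polynomial and $g$ holomorphic at $0$. Then
$\alpha^Ty=O(t^q)$. By (a), applied to $y$ and to the columns of
$t^qI$, both $Q^{-1}y$ and $t^qQ^{-1}$ are polynomial. This gives (b).

Now let $Z=Q^{-1}X$. By (a) and the second condition in
\eqref{eq:three}, $Z$ is polynomial. By \eqref{eq:inv} its entries have
degree at most $M-1-\mu<\nu$. The first and third conditions in
\eqref{eq:three} say that (b) applies to $f=t^{-p}X\beta$. Hence
$Z\beta=O(t^p)$. As $p\ge n\nu$, Lemma~\ref{lem:herm} for $\beta$, with
all degree bounds equal to $\nu$, shows that each row of $Z$ vanishes.
Thus $X=QZ=0$.
\end{proof}

For disjoint non-empty sets $B,C$ of parties put
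\[r(B,C)=\delta+D/\delta-1,\qquad\text{where }\delta=\min(d_B,d_C).\]
Since $d\le\delta\le D/d$, we have $r(B,C)\le r_*$.

\begin{theorem}\label{th:generic}
Let $\theta$ be generic, let $R$ be the complement of $B\cup C$, and
let $p,q\ge0$ be integers with $p+q\ge r(B,C)$. Suppose that
$\psi\in\cH$ satisfies
\begin{equation}\label{eq:psi}
\begin{aligned}
\langle\psi|a\otimes\gamma_C(t)\otimes\gamma_R(t)\rangle&=O(t^p)
&&\text{for all }a\in\cH(B),\\
\langle\psi|\gamma_B(t)\otimes b\otimes\gamma_R(t)\rangle&=O(t^q)
&&\text{for all }b\in\cH(C),\\
\langle\psi|\gamma(t)\rangle&=O(t^{p+q}).
\end{aligned}
\end{equation}
Then $\psi=0$.
\end{theorem}

\begin{proof}
It is enough to take standard basis vectors for $a$ and $b$. So
\eqref{eq:psi} is a finite homogeneous linear system for $\bra{\psi}$,
whose coefficients are polynomials in $\theta$ over $\mathbb{Q}$. If it
has only the zero solution for one real $\theta$, then one of its
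$D\times D$ minors is a non-zero polynomial, and this minor does not
vanish at any generic $\theta$. We therefore need to exhibit just one
such $\theta$, generic or not.

Take $\theta_j=\eta_j$ for $j\in B\cup C$ and
$\theta_j=\varepsilon\eta_j$ for $j\in R$. Suppose that there is a
non-zero solution $\psi_\varepsilon$ for every $\varepsilon>0$. Put
$m=d_B$, $n=d_C$ and $M=d_R$, so that
\[r(B,C)=M\max(m,n)+\min(m,n)-1.\]
The coordinate columns $\alpha$ of $\gamma_B$ and $\beta$ of $\gamma_C$
are exponential vectors independent of $\varepsilon$. Let
$X_\varepsilon(t)$ be the $m\times n$ matrix with entries
$\langle\psi_\varepsilon|a\otimes b\otimes\gamma_R(t)\rangle$, where
$a,b$ run over the standard bases. Then \eqref{eq:psi} says that
$X_\varepsilon$ satisfies \eqref{eq:three}. Its entries lie in the span
$\mathcal{F}_\varepsilon$ of the functions $e^{\varepsilon ct}$, where
$c$ runs over the $M$ distinct numbers $\sum_{j\in R}\eta_ji_j$. These
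functions are linearly independent, so $X_\varepsilon\ne0$.

By Lemma~\ref{lem:herm}, $\mathcal{F}_1$ has a basis
$\varphi_s(t)=t^s+O(t^M)$, $0\le s<M$. After rescaling
$\psi_\varepsilon$ we may write
\[X_\varepsilon(t)=\sum_{s<M}A_{\varepsilon,s}\,
\varepsilon^{-s}\varphi_s(\varepsilon t),\qquad
\sum_{s<M}\|A_{\varepsilon,s}\|=1,\]
with constant matrices $A_{\varepsilon,s}$. Along some sequence
$\varepsilon\to0$ they converge to matrices $A_s$, not all zero. Each
Taylor coefficient of $\varepsilon^{-s}\varphi_s(\varepsilon t)$
converges to that of $t^s$. The conditions \eqref{eq:three} are linear
equations in finitely many Taylor coefficients, so they hold for
$X=\sum_{s<M}A_st^s\ne0$. This contradicts Theorem~\ref{th:poly}.
\end{proof}

\section{Distillability properties of the states}\label{main}

We first reduce the problem for mixed states to one about vectors,
and then derive the main results.

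\subsection{From a state to a vector in its range}

\begin{lemma}\label{lem:pure}
Let $\theta\in\mathbb{R}^k$, and let $\rho$ be a state on
$\cE_r(\theta)$ that does not link $B$ and $C$. Then some non-zero
$\psi$ satisfies \eqref{eq:psi} for some $p,q\ge0$ with $p+q=r$.
\end{lemma}

\begin{proof}
For $a\in\cH(B)$, $b\in\cH(C)$ and $t\in\C$ put
\begin{align*}
f_a(t)&=\rho^{1/2}\big(a\otimes\gamma_C(t)\otimes\gamma_R(t)\big)
=\sum_{s\ge0}t^sf_{a,s},\\
g_b(t)&=\rho^{1/2}\big(\gamma_B(t)\otimes b\otimes\gamma_R(t)\big)
=\sum_{l\ge0}t^lg_{b,l}.
\end{align*}
In \eqref{eq:filter} take $a_0=\gamma_B(t)$, $a_1=a$,
$b_0=\gamma_C(t)$, $b_1=b$ and $\phi=\gamma_R(t)$. The last is a
product vector, so $\sigma$ is not NPT and \eqref{eq:test} holds. Now
$\bra{00}\sigma\ket{00}=\|\rho^{1/2}\gamma(t)\|^2=O(|t|^{2r})$, and
$\bra{11}\sigma\ket{11}$ is bounded near $0$. Hence
\[\bra{10}\sigma\ket{01}
=\sum_{s,l\ge0}\bar t^{\,s}t^l\langle f_{a,s}|g_{b,l}\rangle=O(|t|^r).\]
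We claim that
\begin{equation}\label{eq:orth}
\langle f_{a,s}|g_{b,l}\rangle=0\qquad\text{whenever }s+l<r.
\end{equation}
Otherwise let $n<r$ be the least value of $s+l$ with a non-zero
coefficient. Put $t=\varepsilon e^{\mathrm{i}\omega}$, divide by
$\varepsilon^n$, and let $\varepsilon\to0$. This gives
$\sum_{s+l=n}e^{\mathrm{i}(l-s)\omega}\langle f_{a,s}|g_{b,l}\rangle=0$
for all real $\omega$. The frequencies $l-s$ are distinct, so all these
coefficients vanish, a contradiction.

If $f_{a,s}=0$ for all $a$ and all $s<r$, put $p=r$ and let $\xi$ be any
non-zero vector in the range of $\rho$. Otherwise let $p<r$ be the
least index such that $f_{a',p}\ne0$ for some $a'$, and put
$\xi=f_{a',p}$. Let $q=r-p$. In both cases $f_a(t)=O(t^p)$ for all $a$.
Also $\langle\xi|g_b(t)\rangle=O(t^q)$ for all $b$. This is trivial in
the first case, and follows from \eqref{eq:orth} in the second.

Thus $\psi=\rho^{1/2}\xi$ satisfies the first two conditions in
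\eqref{eq:psi}. It satisfies the third because
$\psi\in\cE_r(\theta)$. It is non-zero because $\xi$ is a non-zero
vector in the range of $\rho^{1/2}$.
\end{proof}

\subsection{Every pair of parties}

\begin{theorem}\label{th:main}
Let $\theta$ be generic.
\begin{enumerate}[(i)]
\item Let $B,C$ be disjoint non-empty sets of parties. If
$r\ge r(B,C)$, then every state on $\cE_r(\theta)$ links $B$ and $C$.
No subspace of dimension greater than $D-r(B,C)$ has this property.
\item The subspace $\cG=\cE_{r_*}(\theta)$ has dimension
$(d-1)(D/d-1)$, the largest possible for a genuinely entangled
subspace. Every state on $\cG$ links every pair of parties.
\end{enumerate}
In particular, every state on $\cG$ is NPT and 1-distillable across
every cut, and yields GHZ states at a positive rate under LOCC among
the $k$ separate parties.
\end{theorem}

\begin{proof}
The first assertion of (i) follows from Lemma~\ref{lem:pure} and
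Theorem~\ref{th:generic}. For the second, suppose $d_B\le d_C$. By
Theorem~\ref{th:bound}, a subspace of dimension greater than
$D-r(B,C)$ contains a product vector for the cut between $B$ and its
complement. The corresponding pure state does not link $B$ and $C$.

Part (ii) follows from (i) and Remark~\ref{rem:three}(iii), because
$r(B,C)\le r_*$. The last sentence follows from
Remark~\ref{rem:basic}(ii) and Theorem~\ref{th:qubit}.
\end{proof}

Following \cite{JMG}, a Hermitian operator is \emph{fully
decomposable} if, for each cut, it is the sum of a positive operator
and the partial transpose across that cut of a positive operator. The
passage from subspaces to eigenvalues below is that of \cite{Joh,JLP}.

\begin{corollary}\label{cor:wit}
There is $\varepsilon\in(0,1)$ such that every state $\rho$ of $\cH$
with $\tr(P_\cG\rho)>1-\varepsilon$ links every pair of parties. The
operator $W=(1-\varepsilon)I-P_\cG$ is fully decomposable and has
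$(d-1)(D/d-1)$ negative eigenvalues. No operator with non-negative
expectation in all biseparable states has more.
\end{corollary}

\begin{proof}
The states that fail to link some pair form a compact set. By
Theorem~\ref{th:main}, $\tr(P_\cG\rho)<1$ on this set, which gives
$\varepsilon$. The set contains all states with positive partial
transpose across a given cut, so $\tr(W\rho)\ge0$ for all of them. By
the duality between such states and decomposable
operators~\cite{LKCH}, $W$ is decomposable for each cut. Its negative
eigenspace is $\cG$. Finally, if an operator is non-negative on
biseparable states, then its negative spectral subspace is genuinely
entangled.
\end{proof}

\subsection{Parthasarathy's space and general partitions}
The space $\cS$ contains
$(\ket{01}-\ket{10})\otimes\ket{0\cdots0}$, so a state on it may link
only one pair. We now show that it always links at least one.

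\begin{theorem}\label{th:S}
Every non-zero positive operator $\rho$ with range in $\cS$ links some
pair of parties. If $\bra{\be_j}\rho\ket{\be_j}>0$, the pair can be
chosen to contain $j$. The projection $P_\cS$ links every pair.
\end{theorem}

\begin{proof}
For a $k$-tuple $\bi$ of non-negative integers put
\[F_\bi(\lambda)=\rho^{1/2}\bigotimes_{s=1}^kv_s^{(i_s)}(\lambda),\]
where the superscripts denote derivatives. Then $F_{\mathbf 0}\equiv0$.
Not all $F_\bi$ vanish, since $F_\bi(0)$ is a non-zero multiple of
$\rho^{1/2}\ket{\bi}$ for each basis vector $\ket{\bi}$. Choose $\bi$
with $F_\bi\not\equiv0$ and $|\bi|$ minimal. Choose $\lambda$ with
$F_\bi(\lambda)\ne0$ and $j$ with $i_j\ge1$, and put $\bc=\bi-\be_j$.

Differentiating the identity $F_\bc\equiv0$ gives
$\sum_{l=1}^kF_{\bc+\be_l}\equiv0$. Taking the inner product with
$F_{\bc+\be_j}(\lambda)\ne0$, we find $l\ne j$ such that
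\[\langle F_{\bc+\be_j}(\lambda)|F_{\bc+\be_l}(\lambda)\rangle\ne0.\]
In \eqref{eq:filter} take $B=\{j\}$, $C=\{l\}$ and
\[a_x=v_j^{(c_j+x)}(\lambda),\qquad b_y=v_l^{(c_l+y)}(\lambda),\qquad
\phi=\bigotimes_{s\ne j,l}v_s^{(c_s)}(\lambda).\]
Then $\bra{00}\sigma\ket{00}=\|F_\bc(\lambda)\|^2=0$ and
$\bra{10}\sigma\ket{01}\ne0$. This violates \eqref{eq:test}, so $\rho$
links $j$ and $l$.

If $\bra{\be_j}\rho\ket{\be_j}>0$, we may take $\bi=\be_j$ and
$\lambda=0$. For $P_\cS$ every $l\ne j$ then works, because
$\bra{\be_j}P_\cS\ket{\be_l}=-1/k$.
\end{proof}

The linking theorem carries this result over to the spaces
$\cE_r(\eta)$, with no genericity assumption.

\begin{theorem}\label{th:part}
Let $\mathfrak{F}$ be a non-empty family of partitions and let
$r=1+\max_{\pi\in\mathfrak{F}}N(\pi)$. For every state $\rho$ on
$\cE_r(\eta)$ and every $\pi\in\mathfrak{F}$,
\begin{enumerate}[(i)]
\item $\rho$ is 1-distillable for $\pi$;
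\item some two parties in different blocks of $\pi$ can distil EPR
pairs from copies of $\rho$ by LOCC among the $k$ separate parties.
\end{enumerate}
No subspace of dimension greater than $\dim\cE_r(\eta)=D-r$ has either
property.
\end{theorem}

\begin{proof}
(i) Let $\pi$ be any partition with $N(\pi)<r$. Apply
Theorem~\ref{th:S} to the system whose parties are the blocks of $\pi$.
It shows that the limit in Theorem~\ref{th:link} is 1-distillable for
$\pi$. By Remark~\ref{rem:basic}(i) and (iii), so is $\rho$.

(ii) Write $j\sim l$ if $j=l$, or if some LOCC protocol on finitely
many copies of $\rho$ leaves $j$ and $l$ with an NPT two-qubit state
with positive probability. By Theorem~\ref{th:qubit}, two such parties
can distil EPR pairs. In particular they can obtain, from finitely
many copies and with positive probability, a state as close to an EPR
pair as they wish. Entanglement swapping then shows that $\sim$ is an
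equivalence relation. Let $\pi_0$ be its set of classes.

Suppose that (ii) fails for $\pi$. Then $\pi_0$ refines $\pi$. Since
$(x-1)+(y-1)\le xy-1$ for $x,y\ge1$, we get $N(\pi_0)\le N(\pi)<r$. By
the proof of (i), $\rho$ is 1-distillable for $\pi_0$. Given perfect
EPR pairs within the classes, each class could teleport its share of a
fresh copy of $\rho$ to one member, who would apply the filter or
projection of that class. This would leave an NPT two-qubit operator
with two inequivalent parties. That operator depends continuously on
the finitely many pairs used, so sufficiently good approximate pairs
do as well. This contradicts the definition of $\sim$.

Finally, by Theorem~\ref{th:bound}, a larger subspace contains a
product vector over the blocks of some $\pi\in\mathfrak{F}$. Its pure
state satisfies neither (i) nor (ii).
\end{proof}

The next corollary answers the question raised in~\cite{Dem}.

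\begin{corollary}\label{cor:dem}
Let $r_*\le r<D$. If the distinct numbers $x_0,\dots,x_{r-1}\in\C$ are
close enough to $1$, then every state on
$\cE=\{w(x_0),\dots,w(x_{r-1})\}^\perp$ is 1-distillable across every
cut. So both families in Theorem~\ref{th:dem} contain fully NPT
subspaces of every admissible dimension.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:part} for the family of all cuts, every state on
$\cE_r(\eta)\subseteq\cE_{r_*}(\eta)$ is 1-distillable across every
cut. As in Corollary~\ref{cor:wit}, there is $\varepsilon>0$ such that
the same holds whenever $\tr(P_{\cE_r(\eta)}\rho)>1-\varepsilon$. The
divided differences $w[x_0,\dots,x_n]$, $n<r$, span $\cE^\perp$. As the
nodes tend to $1$, they tend to the vectors $\sum_s\binom sn\ket{s}$,
which form a basis of $\cE_r(\eta)^\perp$. Hence
$\|P_\cE-P_{\cE_r(\eta)}\|<\varepsilon$ for nodes near $1$, and the
result follows.
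\end{proof}

\begin{rem}
\noindent
\begin{enumerate}[(i)]
\item A genuinely entangled pure state links every pair of
parties~\cite{PR,GG}. Theorem~\ref{th:main} shows that this can be
required of all mixed states on a subspace with no loss of dimension.
\item The proof of Theorem~\ref{th:main} needs only finitely many
non-zero polynomials in $\theta$ not to vanish, since $\cE_r(\theta)$
decreases with $r$. So the theorem holds for almost all $\theta$, and
for some integer vectors $\theta$.
\item For the family of all cuts, Theorem~\ref{th:part}(ii) forces
$\sim$ to have a single class. Thus $\cE_{r_*}(\eta)$, with its basis of
binomial coefficients, is also a maximal subspace on which every state
yields GHZ states.
\item Let all $d_j=d$ and $1\le s<k$, and write $k=ms+n$ with
$0\le n<s$. Among partitions with blocks of size at most $s$, the
largest value of $N(\pi)$ is $m(d^s-1)+d^n-1$, by convexity of
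$x\mapsto d^x$. By Theorem~\ref{th:part} and its proof, the largest
subspace on which every state lets some $s+1$ parties distil GHZ states
has dimension
\[d^k-m(d^s-1)-d^n.\]
\end{enumerate}
\end{rem}

\section{Conclusion}\label{conc}
We studied the spaces $\cE_r(\theta)$ orthogonal to the first $r$ Taylor
coefficients of a curve of product vectors. They include
Parthasarathy's space and a limit of Demianowicz's spaces. For generic
$\theta$ and $r=r_*$, every state on $\cE_r(\theta)$ links every pair of
parties. Hence genuinely entangled subspaces, fully NPT subspaces and
subspaces with this single-copy property all have the same maximal
dimension $(d-1)(D/d-1)$. For any family of partitions, the bound that
comes from excluding product vectors is likewise attained by a
distillable subspace.

Our arguments give no explicit estimate for the distillation rates or
for the noise tolerance in Corollary~\ref{cor:wit}. We also do not know
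whether Theorem~\ref{th:main}(i) holds in general with the weights
$\eta$ in place of generic ones.

\end{document}
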